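# One supermartingale for learning in repeated Vickrey auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weed, Perchet and Rigollet proved that a bidder who learns a good's value only by winning it has minimax regret of order $\sqrt{T\log(1/\Delta)}$ over $T$ adversarial second-price auctions, where $\Delta$ measures the gaps between competing bids. We prove the upper bound by computing a single expectation with two outcomes. This one computation gives the pseudo-regret, expected-regret and high-probability bounds, including against adaptive adversaries, with smaller constants than the original ones. We also prove the matching lower bound without information theory, and determine the exact range in which its original statement holds.

## 1. The theorem and its known proofs

### Setting

We use the adversarial model of [1, Section 4]. In round $t=1,\dots,T$, where $T\ge2$, an adversary chooses a value $v_t\in[0,1]$ and a highest competing bid $m_t\in(0,1]$. The bidder chooses $b_t\in[0,1]$. Given the past, the two players' choices are independent. The utility of a bid $b$ is
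$$u_t(b)=(v_t-m_t)\mathbf 1\{b>m_t\}.$$
The bidder then sees $m_t$, and sees $v_t$ only if $b_t>m_t$. An *adaptive* adversary may use all earlier bids. Fixed sequences $(v_t,m_t)$ are a special case. The regret is
$$R_t(b)=\sum_{s\le t}\big(u_s(b)-u_s(b_s)\big),\qquad R_T=\max_b R_T(b).$$

The points $m_1,\dots,m_T$ cut $(0,1]$ into left-open, right-closed intervals, called *cells*. The function $R_T(\cdot)$ is constant on each cell, and the bid $0$ is equivalent to any bid in the first cell. We write

- $w(b)$ for the width of the cell containing $b$;
- $\Delta^\circ$ for the width of the widest cell on which $R_T(\cdot)$ is maximal;
- $\Delta_{\min}\le\Delta^\circ$ for the width of the narrowest cell.

### The theorem of Weed, Perchet and Rigollet

The main theorem of [1] determines the minimax regret in this model. It has three parts, which are Theorems 4, 6 and 7 of the November 2015 arXiv version. (The stochastic model in [1] is a separate problem and is not treated here.)

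**(A)** A strategy tuned with $T$ and $\Delta^\circ$ has pseudo-regret $\max_b\mathbb E R_T(b)\le4\sqrt{T\log(1/\Delta^\circ)}$.

**(B)** A strategy tuned with $T$ and $\Delta_{\min}$ satisfies, with probability at least $1-\delta$,
$$R_T\le2\sqrt{8T\log(1/\Delta_{\min})}+3\sqrt{2T\log T}\,\log(1/\delta).$$
The same bound without the factor $\log(1/\delta)$ holds for $\mathbb ER_T$.

**(C)** Let $0<\Delta<1/4$ and $N=\lfloor\log_2\frac1{2\Delta}\rfloor$. For every strategy there are fixed sequences in which the smallest positive gap between the $m_t$ is $\Delta$ and $\mathbb ER_T\ge\frac1{32}\sqrt{TN}$.

Against an adaptive adversary the cells are random, and the widths in (A) and (B) stand for known lower bounds. Since $R_T\le T$, part (C) needs a restriction on $N$. We show in Section 4 that it holds exactly when $N<64T$.

### Previous proofs

In [1], parts (A) and (B) use two algorithms, ExpTree and ExpTree.P, with separate analyses. Part (C) uses Pinsker's inequality in successive stages.

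The simplest published proof of (A) that I know is due to Feng, Podimata and Syrgkanis [2]. They obtain pseudo-regret $4\sqrt{T\log G}$ for $G$ allowed bids, and then discretize.

The simplest route to a bound like (B) that I know is Neu's Exp4-IX [3, Theorem 2]. Take "win" and "lose" as the two arms, and a grid of $G=\lceil1/\Delta\rceil$ bids as the experts. With probability at least $1-\delta$, the regret against the grid is at most
$$4\sqrt{T\log G}+\big(2\sqrt{T/\log G}+1\big)\log(2/\delta).$$

| Proof | Gives | Ingredients |
|---|---|---|
| [1] | (A), (B) | two algorithms with forced exploration; a second-order exponential-weights analysis of each; a concentration lemma; a union bound |
| [2] | (A), up to constants | the second-order exponential-weights inequality; the mean and second moment of an estimator; a grid |
| [3] | (A), (B), up to constants | the same inequality; a bias identity; a concentration lemma, used twice; a union bound; a grid |
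| This paper | (A), (B), with smaller constants | one expectation with two outcomes, then Jensen's or Markov's inequality |

### What is new

The contribution is the proof in Section 2, as the rates themselves are known. We choose a multiplicative update of the bid density $p_t$ so that the first-order terms in the drift of
$$e^{\eta R_t(b)}/p_{t+1}(b)$$
cancel exactly. Here $R_t(b)$ is the realized regret, so there is no estimated regret to compare with the true one afterwards. To my knowledge, this choice of update and the resulting identity (3) are new. Like [2], we attain the guarantees with a different strategy from those of [1]. One rule with one parameter replaces both ExpTree and ExpTree.P.

Several ingredients have precedents.

- Dani and Hayes [4] track regret plus $\eta^{-1}\log(1/p)$ and a correction term, using variance-based martingale inequalities.
- The mean of $p_t/p_{t+1}$ appears in an objective of Foster, Rakhlin, Sekhari and Sridharan [5], whose algorithm solves a minimax problem in each round.
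- Our update is a variant of exponential weights with a logarithmically smoothed importance weight. Such weights appear in Audibert and Bubeck [6] and in Neu [3].
- Section 3 combines the random-label argument of Ben-David, Pál and Shalev-Shwartz [7] with the bisection of prices used in [1]. I claim no new technique there.

No result from these papers is used below.

## 2. The upper bound

The price $m_t$ splits $(0,1]$ into two *sides*. Give the side $(0,m_t]$ the loss $1-m_t$, and the side $(m_t,1]$ the loss $1-v_t$. Let $\ell_t(b)\in[0,1]$ be the loss of the side containing $b$. The bidder always observes $\ell_t(b_t)$, and
$$u_t(b)-u_t(b_t)=\ell_t(b_t)-\ell_t(b).$$

> **Strategy** (parameter $\eta>0$). Start with the density $p_1\equiv1$ on $(0,1]$. In round $t$, draw $b_t$ from $p_t$. Let $P_t$ be the $p_t$-mass of the side containing $b_t$. Multiply the density on that side by
> $$\frac{P_t}{P_t+a_t},\qquad\text{where } a_t=1-e^{-\eta\ell_t(b_t)},$$
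> and normalize to obtain $p_{t+1}$.

Each $p_t$ is a positive step function, and $p_{T+1}$ is constant on every cell.

**Theorem 1.** *For every $\eta>0$, every horizon $T$ and every adaptive adversary,*
$$\mathbb E\big[w(b)\,e^{\eta R_T(b)}\big]\le e^{\eta^2T}\quad\text{for all } b\in(0,1],\tag{1}$$
$$\mathbb E\big[(\Delta^\circ)^2\,e^{\eta R_T}\big]\le e^{\eta^2T}.\tag{2}$$

*Proof.* Fix $b$ and put $M_t=e^{\eta R_t(b)}/p_{t+1}(b)$, so that $M_0=1$. Let $\mathbb E_t$ denote expectation given the past and $(v_t,m_t)$.

Let the side containing $b$ have mass $P>0$ and loss $\ell$. Let the other side have mass $Q=1-P$ and loss $\ell'$. If $Q=0$ then $M_t=M_{t-1}$, so assume $Q>0$. Put $x=1-e^{-\eta\ell}$ and $y=1-e^{-\eta\ell'}$.

The ratio $p_t(b)/p_{t+1}(b)$ is the total mass before normalization, divided by the multiplier at $b$. There are two outcomes.

- With probability $P$, the bid lands on the side of $b$. The regret does not change, and
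$$\frac{M_t}{M_{t-1}}=\Big(\frac{P^2}{P+x}+Q\Big)\frac{P+x}{P}=1+\frac{Qx}{P}.$$

- With probability $Q$, it lands on the other side. The regret changes by $\ell'-\ell$, and
$$\frac{M_t}{M_{t-1}}=e^{\eta(\ell'-\ell)}\Big(P+\frac{Q^2}{Q+y}\Big)=\frac{1-x}{1-y}\Big(1-y+\frac{y^2}{Q+y}\Big).$$

Averaging gives
$$\mathbb E_t\frac{M_t}{M_{t-1}}=\underbrace{P+Qx+Q(1-x)}_{=\,1}+\underbrace{\frac{Q(1-x)}{Q+y}}_{\le\,1}\cdot\frac{y^2}{1-y}.\tag{3}$$
This is at most $1+\frac{y^2}{1-y}=2\cosh(\eta\ell')-1\le e^{\eta^2}$, where the last step compares power series. Hence $\mathbb EM_T\le e^{\eta^2T}$.

The density $p_{T+1}$ is constant on the cell of $b$, so $w(b)\le1/p_{T+1}(b)$. This proves (1). To get (2), integrate (1) over $b\in(0,1]$, exchange the integral and the expectation, and keep only the widest optimal cell. ∎

**Corollary 2.** *Let $0<\Delta<1$, $L=\log(1/\Delta)$ and $\eta=\sqrt{L/T}$. The following hold against every adaptive adversary.*

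*(i) If $w(b)\ge\Delta$ almost surely, then $\mathbb ER_T(b)\le2\sqrt{TL}$.*

*(ii) If $\Delta^\circ\ge\Delta$ almost surely, then $\mathbb ER_T\le3\sqrt{TL}$. Moreover, for every $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$R_T\le3\sqrt{TL}+\sqrt{T/L}\,\log(1/\delta).$$

*Proof.* Since $\eta^2T=L$, inequalities (1) and (2) give $\mathbb Ee^{\eta R_T(b)}\le e^{2L}$ and $\mathbb Ee^{\eta R_T}\le e^{3L}$ respectively. Apply Jensen's inequality for the means and Markov's inequality for the tail. ∎

**This proves (A) and (B).** If there is only one cell, all bids are equivalent and the regret is zero. Otherwise, part (i) applied to an optimal bid gives (A), with $2$ in place of $4$.

For (B), take $\Delta=\Delta_{\min}\le1/2$ in part (ii). Then $L\ge\log2$, so $\sqrt{T/L}\le3\sqrt{2T\log T}$, and also $3<2\sqrt8$.

Part (ii) is stronger than (B) in two further ways. It needs only an optimal cell to be wide. It also lacks the $\sqrt{\log T}$ factor that is the subject of the fourth open question in [1], although the reduction to [3] above removes that factor too.

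*Why no forced exploration is needed.* When a side of small mass $P$ is played, the usual multiplier $e^{-\eta\ell/P}$ can increase $1/p_t(b)$ by a factor exponential in $1/P$. With our multiplier the increase is linear in $1/P$, so the probability $P$ of the event cancels it.

## 3. The lower bound

We make every auction a fair bet, so that all strategies earn zero on average. We then place the prices so that one fixed bid wins exactly the lucky blocks of auctions.

**Theorem 3.** *Let $T\ge2$, $0<\Delta<1/4$ and $N=\lfloor\log_2\frac1{2\Delta}\rfloor$. Consider any strategy, even one that sees $v_t$ after every round. There are fixed sequences for which both $\Delta_{\min}$ and the smallest positive gap between the $m_t$ equal $\Delta$, and*
$$\mathbb ER_T\ge\tfrac1{20}\sqrt{T\min(N,T)}.$$

*Proof.* Put $n=\max(2,\min(N,T))$ and $c=\frac12-(2^{n-1}-1)\Delta$. Then $c\ge\frac14$. This follows from $\Delta\le2^{-N-1}$ if $n\le N$, and from $\Delta<\frac14$ if $n=2$.

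Split the rounds into $n$ consecutive blocks, each of length at least $\lfloor T/n\rfloor\ge T/(2n)$. Draw independent uniform signs $\sigma_1,\dots,\sigma_T$, and let $S_i$ be their sum over block $i$. Set $\mu_1=\frac12$ and, for $1\le i\le n$,
$$\mu_{i+1}=\begin{cases}\mu_i+2^{n-1-i}\Delta&\text{if }S_i>0,\\ \mu_i-2^{n-1-i}\Delta&\text{otherwise.}\end{cases}$$
In block $i$, use $m_t=\mu_i$ and $v_t=\mu_i+c\sigma_t$. The prices $\mu_1,\dots,\mu_n$ lie in $[c,1-c]$, so $v_t\in[0,1]$.

Each step is longer than all later steps together. So the prices are distinct, and $\mu_{n+1}>\mu_i$ exactly when $S_i>0$. The prices lie in $\frac12+\Delta\mathbb Z$ and $|\mu_n-\mu_{n-1}|=\Delta$, so their smallest gap is $\Delta$. The two end cells have width at least $c>\Delta$.

The sign $\sigma_t$ is independent of $(b_t,m_t)$, so the bidder's expected utility is zero. The bid $\mu_{n+1}\in(0,1)$ earns $c\sum_i\max(S_i,0)$. By symmetry of the $S_i$,
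$$\mathbb ER_T\ge\frac c2\sum_{i=1}^n\mathbb E|S_i|.\tag{4}$$

A sum $S$ of $k$ signs has $\mathbb ES^2=k$ and $\mathbb ES^4\le3k^2$. Hölder's inequality gives $(\mathbb ES^2)^3\le(\mathbb E|S|)^2\,\mathbb ES^4$, so $\mathbb E|S|\ge\sqrt{k/3}$. Therefore
$$\mathbb ER_T\ge\frac n8\sqrt{\frac T{6n}}\ge\frac{\sqrt{nT}}{20}.$$
The sequences depend only on the signs, so some fixed choice of signs achieves at least this average. ∎

For $N\le T$, this is (C) with $\frac1{20}$ in place of $\frac1{32}$. For $N>T$, it shows that the regret is linear in $T$. This completes the proof of the minimax rate.

## 4. Complements

This section matches the remaining details of the statements in [1]. Sections 2 and 3 do not depend on it.

### 4.1 Statement (C) holds exactly when $N<64T$

The case $N\le T$ is done. Suppose $T<N<64T$. The blocks are then single rounds, and (4) gives regret at least $cT/2$. This is at least $\sqrt{TN}/32$ provided $(2c)^2\ge N/(64T)$.

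For $N\le16T$, the condition follows from $c\ge\frac14$. For $N>16T$, we use $2c\ge1-2^{T-N-1}$ to get
$$(2c)^2\ge1-2^{T-N}\ge1-2^{-15T}\ge1-\frac1{64T}\ge\frac N{64T}.$$

For $N\ge64T$, statement (C) would force regret at least $T/4$. But against any fixed bid, a uniformly random bid has expected regret either $(v_t-m_t)m_t$ or $(m_t-v_t)(1-m_t)$ in round $t$. Both are at most $m_t(1-m_t)$. The $m_t$ are not all equal to $\frac12$, so the total is less than $T/4$. Thus (C) is false in this range.

### 4.2 Unknown horizon and gap

Theorem 5 of [1] uses restarts to obtain $\mathbb ER_T\le48\sqrt{2T\log(1/\Delta_{\min})}$ for fixed sequences, without knowing $T$ or $\Delta_{\min}$. The same device works here. We may assume $\Delta_{\min}\le\frac12$.

Before round $t$, let $i,j\ge0$ be the least integers such that $t\le2^i$ and all cells cut by $m_1,\dots,m_{t-1}$ have width at least $e^{-2^j}$. Use $\eta=2^{(j-i)/2}$, and restart from the uniform density whenever $(i,j)$ changes. For fixed sequences the resulting epochs are deterministic.

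Apply (1) and Jensen's inequality to an epoch without its last round, and charge $1$ for that round. The epoch's expected regret against any fixed bid is at most
$$2^j/\eta+\eta2^i+1\le3\cdot2^{(i+j)/2}.$$
The sum $i+j$ increases at each restart, and throughout we have $2^i\le2T$ and $2^j\le2\log(1/\Delta_{\min})$. Summing the geometric series gives
$$\mathbb ER_T\le\frac6{1-2^{-1/2}}\sqrt{T\log(1/\Delta_{\min})}\le21\sqrt{T\log(1/\Delta_{\min})}.$$

### 4.3 Statement (A) for ExpTree itself

For readers who want (A) for the original algorithm, we give a direct verification. It is the classical argument of [1], written in terms of $\log p_t(b)$, and it yields only the pseudo-regret bound. We do not reanalyse ExpTree.P, whose guarantee is superseded by Corollary 2.

Let $L=\log(1/\Delta^\circ)$. We may assume $0<L<T$, since otherwise (A) is trivial. Put $\eta=\frac12\sqrt{L/T}$ and $g_t=1-\ell_t$, counting the bid $0$ in the lower side. Rounds with $m_t=1$ change neither the density nor the regret, and we ignore them.

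ExpTree bids $0$ and $1$ with probability $\eta$ each, and otherwise draws from $p_t$. The side it plays therefore has probability $\pi_t=(1-2\eta)P_t+\eta$. It multiplies the density on that side by $e^{\eta g_t(b_t)/\pi_t}$, and divides by the new total mass $Z_t$.

Using $\log Z\le Z-1$, and $e^z\le1+z+z^2$ on $[0,1]$, we get
$$(1-2\eta)\log Z_t\le\pi_t\big(e^{\eta g_t(b_t)/\pi_t}-1\big)\le\eta g_t(b_t)+\eta^2/\pi_t.$$
Also $\mathbb E_t[1/\pi_t]=2$ and $\mathbb E_t\log\frac{p_{t+1}(b)}{p_t(b)}=\eta g_t(b)-\mathbb E_t\log Z_t$. Hence
$$\eta\,\mathbb E_t\big[g_t(b)-g_t(b_t)\big]\le4\eta^2+(1-2\eta)\,\mathbb E_t\log\frac{p_{t+1}(b)}{p_t(b)}.$$
Take an optimal $b$ with $w(b)\ge\Delta^\circ$, so that $\log p_{T+1}(b)\le L$. Summing over $t$ gives $\mathbb ER_T(b)\le4\eta T+L/\eta=4\sqrt{TL}$.

## References

[1] J. Weed, V. Perchet and P. Rigollet. Online learning in repeated auctions. *COLT 2016*, PMLR 49, 1562–1583. arXiv:1511.05720.

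[2] Z. Feng, C. Podimata and V. Syrgkanis. Learning to bid without knowing your value. *ACM EC 2018*. arXiv:1711.01333.

[3] G. Neu. Explore no more: Improved high-probability regret bounds for non-stochastic bandits. *NIPS 2015*, 3168–3176. arXiv:1506.03271.

[4] V. Dani and T. P. Hayes. How to beat the adaptive multi-armed bandit. arXiv:cs/0602053, 2006.

[5] D. J. Foster, A. Rakhlin, A. Sekhari and K. Sridharan. On the complexity of adversarial decision making. *NeurIPS 2022*. arXiv:2206.13063.

[6] J.-Y. Audibert and S. Bubeck. Regret bounds and minimax policies under partial monitoring. *Journal of Machine Learning Research* 11, 2010.

[7] S. Ben-David, D. Pál and S. Shalev-Shwartz. Agnostic online learning. *COLT 2009*.
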